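\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fw}{\mathfrak w}
\newcommand{\eps}{\varepsilon}
\newcommand{\muL}{\mu_{L^{++}}}
\newcommand{\Nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
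\title[Almost sure limit distributions]{Almost sure limit distributions of translated pieces of leaves in $S$-arithmetic homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Richard and Zamojski wrote the limits of analytically stable translates $g_i\mu_\Omega$ of a piece of orbit as integrals, over $\omega\in\Omega$, of homogeneous measures. We prove that their formula holds point by point. If the sequence grows slightly faster than polynomially, then for almost every $\omega$ the points $g_i\omega\Gamma$ are distributed according to the measure attached to $\omega$. This follows from a large deviation bound which also implies the limit formula. The $g_i$ need not lie on a flow, the subgroup need not be reductive, and no rate of equidistribution is assumed. For subgroups contained in no proper parabolic subgroup, the growth threshold we obtain is optimal.
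\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Counting integral points on homogeneous varieties, and studying Galois orbits inside Hecke orbits, both lead to translates of a measure carried by an orbit in a space $G/\Gamma$. For closed orbits the limits were classified by Eskin, Mozes and Shah \cite{EMS}. Richard and Zamojski \cite{RZ} treated a bounded open piece $\Omega$ of a reductive subgroup $H$, rational or not, in the $S$-arithmetic setting. Let $\mu$ be the normalised Haar measure on $\Omega$ and $\mu_\Omega$ its image in $G/\Gamma$. When $(g_i)$ is \emph{analytically stable} (see \S\ref{setting}), they show that every limit of $g_i\mu_\Omega$ has the form
\begin{equation}\label{RZformula}
g_\infty\int_\Omega \omega\, n_\infty\,\muL\,d\mu(\omega),
\end{equation}
where $\muL$ is a homogeneous probability attached to a $\Q$-subgroup $\bL$.

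This describes the law of the random point $g_i\omega\Gamma$. The shape of \eqref{RZformula} suggests a stronger statement: for a typical $\omega$, the single sequence $(g_i\omega\Gamma)_i$ should be distributed according to the integrand. On the circle, this is the step from the Riemann--Lebesgue lemma to the metric theorems of Weyl and Koksma \cite{Ko}. Some growth of $(g_i)$ is necessary, since terms can be repeated without changing \eqref{RZformula}. We prove the stronger statement and determine how much growth it needs.

\subsection{Two particular cases}
\subsubsection{Stable sequences}
For $x\in\bigwedge^\bullet\fg$ put $\Nm x_i=\sup_{\omega\in\Omega}\Nm{g_i\omega x}$. Let $|\cdot|_i$ be the induced norm on the quotient by the vectors for which $\Nm x_i$ is bounded.

\begin{theorem}\label{intro1}
Let $(g_i)$ be analytically stable. Assume that, for some $\eps>0$ and all large $i$,
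\[
|\cdot|_{i+1}\ge\Bigl(1+\frac{(\log\log i)^{2+\eps}}{i}\Bigr)|\cdot|_i .
\]
Then there are a $\Q$-subgroup $\bL$ and a bounded sequence $(b_i)$ such that, for almost every $\omega\in\Omega$ and every $f\in C_c(G/\Gamma)$,
\begin{equation}\label{ae}
\frac1N\sum_{i\le N}\bigl(f(g_i\omega\Gamma)-b_i\omega\muL(f)\bigr)\longrightarrow0 .
\end{equation}
If at each place $H$ lies in no proper parabolic subgroup, the exponent $2+\eps$ can be lowered to $1+\eps$. It cannot be lowered to $1$.
\end{theorem}

\subsubsection{Arbitrary sequences}
When there is no focusing, we need neither stability nor monotonicity. For a rational subspace $W$ of $\fg$, let $p_W\in\bigwedge^{\dim W}\fg$ be its primitive integral Pl\"ucker vector.

\begin{theorem}\label{intro2}
Let $\G$ be $\Q$-simple, with $G=\G(\R)$ connected and non compact, and let $\Gamma$ be an arithmetic lattice. Let $\Omega$ be a non-empty bounded open subset of any connected Lie subgroup $H$. There is $A>0$ with the following property. Let $(g_i)$ be a sequence in $G$ such that
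\begin{enumerate}
\item for large $i$, one has $\Nm{p_W}_i\ge(\log i)^A$ for all rational $W\neq0,\fg$;
\item $\sup_{t\ge1}\#\{i\le N: t\le1+\Nm{\Ad(g_i)|_\fh}\le2t\}=o(N/\log\log N)$.
\end{enumerate}
Then $(g_i\omega\Gamma)_i$ is equidistributed in $G/\Gamma$ for almost every $\omega\in\Omega$. In {\rm(2)}, the bound $\eps N/\log\log N$ would not suffice, however small $\eps>0$ is.
\end{theorem}

\section{Setting}\label{setting}
\subsection{The $S$-arithmetic setting}
Let $S$ be a finite set of places of $\Q$ containing $\infty$. Let $\G$ be a connected semisimple $\Q$-group, $G=\prod_{v\in S}\G(\Q_v)$, and $\Gamma\subset\G(\Q)$ an $S$-arithmetic subgroup. Let $H=\prod H_v$, where $H_\infty$ is a connected Lie subgroup and each $H_p$ is open in the group of $\Q_p$-points of a connected algebraic subgroup. Let $\Omega\subset H$ be non-empty, open and relatively compact, and let $\mu$ be the restriction to $\Omega$ of a Haar measure, with $\mu(\Omega)=1$. Other base points than $\Gamma$ are covered by conjugating $H$.

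A \emph{representation} of $G$ is a product over $v\in S$ of algebraic representations over $\Q_v$, with the maximum of local norms.

\subsection{Analytic stability and clocks}
Fix a sequence $(g_i)_{i\ge1}$ in $G$. For $x$ in a representation, put $\Nm x_i=\sup_{\omega\in\Omega}\Nm{g_i\omega x}$. All non-empty open subsets of $H$ have the same linear span in a representation, so changing $\Omega$ changes these norms by bounded factors. Following \cite{RZ}, the sequence is \emph{analytically stable} if in each representation
\begin{equation}\tag{An.S.}\label{AnS}
\Nm x_i\ge c\Nm x\qquad\text{for some $c>0$, all $x$ and all $i$.}
\end{equation}

Call $x$ \emph{bounded} if $\sup_i\Nm x_i<\infty$, and put $|x|_i=\inf\{\Nm{x-y}_i: y\text{ bounded}\}$. For a $\Q$-subspace $W\subset\fg$ (with $p_0=1$), put
\[
d_i(W)=|p_W|_i,\qquad s_i(W)=\max_Y|Y\wedge p_W|_i,\qquad s_i(W,\omega)=\max_Y\Nm{g_i\omega(Y\wedge p_W)},
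\]
where $Y$ runs through fixed bases of the $\fh_v$. Thus $d_i$ measures how much $W$ is moved, and $s_i$ the speed of the translated leaf transversally to $W$.

\begin{definition}
A \emph{clock} is a sequence $\tau_i\ge0$, tending to infinity, such that
\begin{equation}\label{clock}
d_i(W)\le e^{\tau_i-\tau_j}d_j(W)\quad\text{and}\quad s_i(W)\le e^{\tau_i-\tau_j}s_j(W)
\end{equation}
whenever $\tau_j\ge\tau_i+1$ and $\Nm{p_W}_j\le e^{\tau_i}$. It is \emph{uniform} if moreover, for some constant $C$, the same $i,j,W$ and all $\omega\in\Omega$,
\begin{equation}\label{uniform}
s_i(W,\omega)\le\max\bigl(C\Nm{p_W},\,e^{\tau_i-\tau_j}s_j(W,\omega)\bigr).
\end{equation}
\end{definition}

For example, if $|\cdot|_{i+1}\ge e^{\tau_{i+1}-\tau_i}|\cdot|_i$ on $\bigwedge^\bullet\fg$ and $\tau$ increases to infinity, then $\tau$ is a clock. If $g_i=a^{t_i}$ with $a$ semisimple and $0\le t_i\to\infty$, decomposing into eigenspaces shows that $\eps t_i$ is a uniform clock for small $\eps$.

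The \emph{duration} of a finitely supported probability vector $q=(q_i)$ is
\[
T(q)=\Bigl(\sup_{t}\sum_{t\le\tau_i\le t+1}q_i\Bigr)^{-1}.
\]
We write $T_N$ for the duration of the uniform vector on $\{1,\dots,N\}$.

\subsection{Notations from Ratner theory}
For an algebraic group $\mathbf P$ we write $P=\mathbf P(\Q_S)$, and $P^+$ for the subgroup generated by one-parameter unipotent subgroups. A $\Q$-group $\bL$ is of \emph{Ratner class} if $L^+$ is $\Q$-Zariski dense in it. Then $L^{++}=\overline{L^+(\Gamma\cap L)}$ has finite index in $L$, and $\muL$ denotes the invariant probability on $L^{++}\Gamma/\Gamma$.

\section{Statements}
\subsection{Main Theorem with comments}

\begin{theorem}\label{main}
Let $(g_i)$ be analytically stable.
\begin{enumerate}
\item\textbf{Focusing criterion.} There is a subgroup $M=\prod\mathbf M_v(\Q_v)^+$, normalised by $H$, whose fixed vectors are exactly the bounded ones. One has $g_i=b_im_i$ with $(b_i)$ bounded and $m_i\in M$. Let $\bL$ be the $\Q$-Zariski closure of $M$.
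\item\textbf{Deviations.} Let $\tau$ be a clock. Put $\beta=1$ if $M$ is semisimple or $\tau$ is uniform, and $\beta=1/2$ otherwise. For every bounded continuous $f$ and every $\eps>0$ there are $C,c>0$ such that, for all $q$,
\begin{equation}\label{LD}
\mu\Bigl\{\omega:\Bigl|\sum_iq_i\bigl(f(g_i\omega\Gamma)-b_i\omega\muL(f)\bigr)\Bigr|>\eps\Bigr\}\le C\exp\bigl(-c\,T(q)^\beta\bigr).
\end{equation}
\item\textbf{Almost sure limits.} If $T_N^\beta/\log\log N\to\infty$, then \eqref{ae} holds for almost every $\omega$ and all $f\in C_c(G/\Gamma)$.
\item\textbf{Limit measures.} Every subsequence has a further subsequence admitting the clock $\tau_i=i$. Every limit point of $(g_i\mu_\Omega)$ equals $g_\infty\int_\Omega\omega\muL\,d\mu(\omega)$, where $\bL$ and $(b_i)$ are attached to such a subsequence and $g_\infty$ is a limit point of $(b_i)$.
\end{enumerate}
\end{theorem}

If $b_i\to g_\infty$, item (3) says that $(g_i\omega\Gamma)_i$ is equidistributed for $g_\infty\omega\muL$. The group $M$ does not depend on $\Gamma$, and no Diophantine condition is imposed on it.

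The group $M$ is semisimple if $H_v$ lies in no proper parabolic $\Q_v$-subgroup, at each place where $(g_i)$ is unbounded. Indeed $H_v$ normalises the unipotent radical of $\mathbf M_v$, and \cite{BT71} applies. So Theorem \ref{intro1} follows from (3) and Proposition \ref{sharp} below.

The exponent $\beta=1$ is optimal. We do not know whether $\beta=1/2$ can be improved in the remaining case. The constants in \eqref{LD} are not effective.

\subsection{Context}
Items (1) and (4) give the focusing criterion and the limit formula of \cite{RZ} (see also \cite{RYZ}), with $n_\infty=e$ and without reductivity of $H$. Here (4) is deduced from (2). The principal new assertions are (2) and (3). For limits of translates of closed orbits of non reductive groups, see \cite{Zh}.

Almost sure results are known mainly along diagonalisable flows in real groups. Following Chaika and Eskin \cite{CE}, they were obtained for expanding unipotent orbits by Shi \cite{Shi}, for curves by Solan and Wieser \cite{SW}, and for affine subspaces by Shah and Yang \cite{SY}. Error terms and large deviations have been derived from exponential mixing \cite{KSW,KiM}.

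For general sequences, the closest work is Khalil's \cite{Kh}. He considers a closed orbit whose translates equidistribute, and assumes that almost every empirical limit is invariant under a unipotent element. He obtains convergence for $N$ in a set of upper density one, depending on the point. Theorem \ref{main} gives convergence along all $N$, and allows irrational leaves, focusing and finite places.

\subsection{Complements}
Theorem \ref{intro2} comes from the next statement, which does not assume \eqref{AnS}.

\begin{theorem}\label{unstable}
Let $\G$ be $\Q$-simple and $G$ non compact. Let $(g_i)$ be any sequence, written $g_i=b_im_i$ with $m_i\in G^+$ and $b_i$ in a fixed compact set. Put $\bL=\G$ and
\[
\tau_i=\log(1+\Nm{\Ad(g_i)|_\fh}),\qquad
\rho(q)=\min_{q_i>0}\ \min_{W\ne0,\fg}\ \sup_{\omega\in\Omega}\prod_{v\in S}\Nm{g_i\omega p_W}_v .
\]
Then the left side of \eqref{LD} is at most $C(e^{-cT(q)}+\rho(q)^{-a})$. Here $C,c>0$ do not depend on $(g_i)$ or $q$, and $a>0$ depends only on $G$, $H$ and $\Omega$.
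\end{theorem}

\begin{corollary}\label{maximal}
In Theorem \ref{intro2}, let $\fg$ be simple over $\R$, and let $\fh$ be a maximal subalgebra which is semisimple. Let $p_\fh$ span $\bigwedge^{\dim\fh}\fh$. Assume condition {\rm(2)}, and that $\Nm{g_ip_\fh}$ grows faster than every power of $\log i$. Then, for every $x\in G/\Gamma$, the sequence $(g_ihx)_i$ is equidistributed for almost every $h\in H$.
\end{corollary}

\begin{proposition}\label{sharp}
Let $G=\mathrm{SL}_2(\R)$, $\Gamma=\mathrm{SL}_2(\Z)$, $\Omega=H=\mathrm{SO}(2)$, and $g_i=\mathrm{diag}(e^{t_i},e^{-t_i})$ with $t_i=A\log i\log\log i$. For every $A>0$ and almost every $\omega$, the empirical measures of $(g_i\omega\Gamma)_i$ are not tight.
\end{proposition}

This sequence is stable, with $M=G$. On $\bigwedge^\bullet\fg$ the norms $e^{-2t_i}|\cdot|_i$ converge, with error $O(e^{-2t_i})$. So it has a uniform clock with $T_N\asymp A\log\log N$, and it proves all our claims of optimality.

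\section{Proof of Theorem \ref{main}}
We admit item (1) until \S\ref{focus}, and prove (2). We may assume $d=\dim\bL>0$.

\subsection{Notations}
Put $\theta_i(\omega)=\omega^{-1}m_i\omega\in M$, so that $g_i\omega=b_i\omega\theta_i(\omega)$. Replace $\bL$ by its simply connected cover, and $\Gamma$ by an $S$-arithmetic subgroup of the cover which maps into $\Gamma$ and preserves $\fl(\Z_S)$. The Zariski closure of $H_v$ acts algebraically on the simply connected cover of $\mathbf M_v$. Lifting $m_i$, we can therefore regard $\theta_i$ as a map to $L^+$.

In a given representation of $\bL$, the coefficients of all the $\theta_i$ lie in one finite dimensional space of analytic functions, to which Lemma \ref{analytic} applies. We often omit $i$. Vectors, distances and derivatives belonging to one place are taken at that place.

Cover $\overline\Omega$ by finitely many small analytic charts $U=[0,1)^{d_\infty}\times\prod_p\Z_p^{d_p}$, with Haar probability $\lambda$. A \emph{cube of generation $k$} is a product of a half-open dyadic cube and of $p$-adic balls, each of the largest size not exceeding $e^{-k}$. Let $B_k(\omega)$ be the one containing $\omega$. For a coordinate field $\partial$ put
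\begin{equation}\label{deriv}
D_\partial=(\partial\theta)\theta^{-1}=\Ad(\theta)Y_\partial-Y_\partial,\qquad Y_\partial=\omega^{-1}\partial\omega .
\end{equation}
The $Y_\partial(\omega)$ form a relatively compact family of bases of $\fh$.

From now on \emph{subspace} means $\Q$-subspace of $\fl$, and \emph{ideal} means $\Q$-ideal. Give $V=\bigwedge^\bullet\fl$ the Euclidean and sup norms attached to a basis of $\fl(\Z)$. For $g\in L$ put
\[
h(g,W)=\sum_{v\in S}\log\Nm{gp_W}_v,\qquad h(W)=h(e,W)\ge0,\qquad\Delta(g)=-\min_Wh(g,W).
\]
Let $V^W$ be the space of vectors killed by $W$, and $\overline W$ the annihilator of $V^W$ in $\fl$. Call $W$ \emph{saturated} if $W=\overline W$.

For a unit vector $X\in\fl_v$ and a \emph{level} $\ell\ge1$, put
\[
F_{X,\ell}(g,W)=h(g,W)+\log\max\bigl(\dist(X,gW),e^{-\ell}\bigr)+\frac{\ell}{2d}\dim W .
\]
Up to $O(1)$, the first two terms give the logarithmic covolume of $gW$ after the direction $X$ is contracted by $e^{-\ell}$. Logarithmic covolumes are submodular. So, for $F=h$ or $F=F_{X,\ell}$,
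\begin{equation}\label{submod}
F(g,W\cap W')+F(g,W+W')\le F(g,W)+F(g,W')+O(1).
\end{equation}
The \emph{potential} of $F$ on a cube or a point $B$ is
\[
\Phi(B)=\min_W\sup_{\omega\in B}F(\theta(\omega),W)\le0 .
\]
We write $\Phi_0$ when $F=h$, and $\Phi_{X,\ell}$ otherwise. As $k$ grows, $\Phi(B_k(\omega))$ decreases to $\Phi(\omega)$. By Lemma \ref{KM}, for every cube $B$,
\begin{equation}\label{nondiv}
\lambda\{\omega\in B:\Phi(\omega)\le\Phi(B)-t\}\le Ce^{-\alpha t}\lambda(B),
\end{equation}
with $C,\alpha>0$ independent of $i,X,\ell,B$.

\subsection{Structure of the proof}
We condition $\lambda$ on a deviation which is too likely. The resulting measure is almost uniform at all but a few generations. This use of entropy is in the spirit of \cite{HS}. At the other generations, the usual stretching argument produces unipotent invariance, and Ratner's theorem applies.

The difficulty is to avoid the singular sets of Dani and Margulis \cite{DM} for a measure carried by an exponentially small set. Proximity to a singular set forces a drop of a potential. We show that drops occur only in a few windows of generations, unless there is a drop at a higher level. The clock keeps the windows of different indices apart. An avoidance principle with polynomial rates was proved for unipotent flows in \cite{LMMS}; here we use only \eqref{nondiv}.

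\subsection{Main part of the proof}\label{mainpart}
\subsubsection{Conditioning}
Let $c_0\in(0,\frac12)$ be a small constant, independent of $f$ and $\eps$, fixed in the proof of Lemma \ref{avoid}. Suppose \eqref{LD} fails. For each $n$ there is then $q$ for which its left side exceeds $n\exp(-T^\beta/n)$, where $T=T(q)$. Put $R=T^\beta/(nc_0)$. Then
\[
R\to\infty,\qquad R=o(T^\beta).
\]
Passing to a subsequence, and possibly to $-f$, we find a chart $U$ and sets $\mathcal D\subset U\cap\Omega$, with $\lambda(\mathcal D)\ge2e^{-c_0R}$, on which
\begin{equation}\label{dev}
\sum_iq_i\bigl(f(b_i\omega\theta_i(\omega)\Gamma)-b_i\omega\muL(f)\bigr)>\eps .
\end{equation}
The dependence on $n$ is suppressed. Discarding indices of total weight $o(1)$ changes \eqref{dev} by $o(1)$. The next statement, proved in \S\ref{prepproof}, contains everything we use about stability and the clock.

\begin{proposition}\label{prep}
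After discarding indices of weight $o(1)$, there is a cube $Q$ of generation $k_0\ge20R$, with $\lambda(\mathcal D\cap Q)\ge e^{-c_0R}\lambda(Q)$, with the following properties. Call $W$ \emph{frozen} for $i$ if $\sup_Qh(\theta_i,W)\le R$.
\begin{itemize}
\item[(F)] If $W$ is frozen, then $|h(\theta_i,W)-h(W)|\le1$ on $U$. A fixed subspace which, for infinitely many $n$, is frozen for some $i$, is an ideal.
\item[(D)] Each frozen $W$ has a \emph{speed} $\kappa=\kappa_i(W)\in[-\infty,\infty)$, with $\max_\partial\dist(D_\partial,\theta W)\asymp e^\kappa$ on $Q$. If $\kappa>-\infty$, there are a field $\partial$, a scalar $z$ with $|z|=e^\kappa$, and a unit vector $X=X_i(W)$ such that, on $Q$,
\[
\dist(z^{-1}D_\partial-X,\theta W)\le e^{-R},\qquad\dist(X,\theta W)\ge\tfrac12 .
\]
\item[(S1)] Let $I\subset[k_0/2,\infty)$ be an interval with $|I|\ge1$. The indices having a saturated frozen $W$ with $h(W)\le|I|$ and $\kappa_i(W)\in I$ have weight $o(1)|I|/R$, uniformly in $I$.
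\item[(S2)] Fix an ideal $\fn\neq\fl$. For large $n$, all $\kappa_i(\fn)$ are at least $2k_0$. The indices with $\kappa_i(\fn)$ in a given unit interval have weight $o(1)/R$, uniformly in the interval.
\end{itemize}
\end{proposition}

By (F), $\Phi_0(Q)\ge-1$. Let $\nu$ be $\lambda$ conditioned on $\mathcal D\cap Q$, and $\lambda_Q$ be $\lambda$ conditioned on $Q$. For $k\ge k_0$ put
\[
Z_k(\omega)=\nu(B_k(\omega))/\lambda_Q(B_k(\omega)),\qquad\mathcal H_k=\int Z_k\log Z_k\,d\lambda_Q .
\]
The sequence $\mathcal H_k$ is non-decreasing, and $0\le\mathcal H_k\le c_0R$.

\subsubsection{Hulls}
All levels $\ell$ below are at most $R$ and larger than a suitable constant. Choose a subspace $\fw=\fw(X,\ell)$ realising $\Phi_{X,\ell}(Q)$. Since $F_{X,\ell}(\theta,\fl)=-\ell/2$, we have $h(\theta,\fw)\le\ell/2$ on $Q$. So $\fw$ is frozen, $h(\theta,\fw)\ge-1$, and therefore
\begin{equation}\label{near}
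\dist(X,\theta\fw)\le e^{1-\ell/2}\quad\text{on }Q .
\end{equation}

\begin{lemma}\label{hull}
Let $\omega\in Q$ and $g=\theta(\omega)$. Suppose that $\Delta(g)$, $h(g,W)$ and $\Phi_{X,\ell}(Q)-\Phi_{X,\ell}(\omega)$ are at most $\ell/10d$, and that $\dist(X,gW)\le e^{-\ell}$. Then $W\supset\fw$.
\end{lemma}
\begin{proof}
Otherwise $F(g,W)-F(g,W+\fw)\le\frac{2\ell}{10d}-\frac{\ell}{2d}$ for $F=F_{X,\ell}$. By \eqref{submod},
\[
\Phi_{X,\ell}(\omega)\le F(g,W\cap\fw)\le\Phi_{X,\ell}(Q)-\tfrac{3\ell}{10d}+O(1),
\]
a contradiction.
\end{proof}

\subsubsection{Chains and windows}
For each $i$ and $\ell$ we build a chain of saturated frozen subspaces. Let $\fn_0$ be the centre of $\fl$. Given $\fn_j$, put $\kappa_j=\kappa(\fn_j)$, and stop if $\kappa_j=-\infty$. Otherwise put
\[
X_j=X(\fn_j),\qquad\fw_j=\fw(X_j,\ell),\qquad\fn_{j+1}=\overline{\fn_j+\fw_j}.
\]
By (D) and \eqref{near}, $\fw_j\not\subset\fn_j$. So there are at most $d$ steps.

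By \eqref{nondiv}, $\Delta(\theta)=O(1)$ on half of $Q$. At these points Lemma \ref{cramer} gives $h(\theta,\fn_{j+1})\le C(\ell+\sup_Qh(\theta,\fn_j))$, and Lemma \ref{analytic}(a) extends the bound to $Q$. Hence $\sup_Qh(\theta,\fn_j)\le C_*\ell$ for a constant $C_*\ge2$, and the construction is legitimate for $\ell\le R/C_*$.

The \emph{windows of level $\ell$} are the intervals
\[
J_j=\bigl[\lfloor\kappa_j-4C_*\ell\rfloor,\ \lceil\kappa_j+4C_*\ell\rceil\bigr),\qquad\kappa_j>-\infty .
\]
Those which meet $[k_0,\infty)$ lie in $[k_0/2,\infty)$. Fix $\delta>0$ with $C\delta\le1/10d$, where $C\ge1$ is the constant of Lemma \ref{cramer}. Call $\omega\in Q$ \emph{$\ell$-typical} if
\[
\Delta(\theta(\omega))\le\delta\ell\quad\text{and}\quad\Phi_{X_j,\ell}(Q)-\Phi_{X_j,\ell}(\omega)\le\delta\ell\ \text{ for all }j .
\]

\begin{lemma}\label{drop}
Let $\omega$ be $\ell$-typical. Let $\Phi$ be $\Phi_0$, or $\Phi_{X,\delta\ell}$ for any $X$. If $k_0\le k<k'$ and $[k,k')$ meets no window of level $\ell$, then $\Phi(B_k(\omega))\le\Phi(B_{k'}(\omega))+O(1)$.
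\end{lemma}
\begin{proof}
Let $W$ realise $\Phi(B_{k'}(\omega))$. Then $h(\theta,W)\le\delta\ell$ on $B_{k'}(\omega)$. Let $\fs$ be the annihilator of $p_W$, and let $j$ be maximal with $\fn_j\subset\fs$. By (D), at each place,
\begin{equation}\label{upper}
\Nm{\nabla(\theta p_W)}\ll e^{\kappa_j}\Nm{\theta p_W}\quad\text{on }Q .
\end{equation}
If $\kappa_j=-\infty$, then $\theta p_W$ is constant and we are done.

Otherwise $\fw_j\not\subset\fs$, because $\fs$ is saturated. Put $g=\theta(\omega)$. Lemma \ref{cramer} gives $h(g,\fs)\le\ell/10d$, so $\dist(X_j,g\fs)>e^{-\ell}$ by Lemma \ref{hull}. By (D), $\dist(D_\partial(\omega),g\fs)\ge\frac12e^{\kappa_j-\ell}$ for some $\partial$. Lemma \ref{cramer} now yields
\[
\Nm{\partial(\theta p_W)(\omega)}\ge e^{\kappa_j-2\ell}\Nm{gp_W}.
\]
By Lemma \ref{analytic}(b), and since $h(g,W)\ge-\delta\ell$,
\[
\delta\ell\ge\sup_{B_{k'}(\omega)}h(\theta,W)\ge-\delta\ell+\kappa_j-2\ell-k'-O(1).
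\]
So $\kappa_j<k'+4\ell$. As $[k,k')$ misses $J_j$, we get $\kappa_j\le k-4\ell$. By \eqref{upper} and \eqref{gronwall}, the relative variation of $\theta p_W$ on $B_k(\omega)$ is $O(e^{-4\ell})$ at each place. Hence $F(\theta,W)$ varies by $O(1)$ on that cube.
\end{proof}

\subsubsection{Avoiding the singular sets}
Let $W^\circ$ be the largest ideal contained in $W$. Let $\mathcal C_\ell$ be the set of pairs $(X,g\Gamma)$, with $X$ a unit vector of some $\fl_v$, such that $\Delta(g)\le\ell$ and, for all $W$,
\[
h(g,W)<\delta\ell\ \text{ and }\ \dist(X,gW)<e^{-\ell}\quad\Longrightarrow\quad\dist(X,W^\circ)\le e^{1-\ell/2}.
\]
This set is compact, by (B3) of Appendix \ref{ratner}.

\begin{lemma}\label{avoid}
There are $C,c>0$ such that, for every large fixed $\ell_0$ and all unit vectors $X_i$ (depending on $n$),
\[
\limsup_n\sum_iq_i\,\nu\{\omega:(X_i,\theta_i(\omega)\Gamma)\notin\mathcal C_{\ell_0}\}\le Ce^{-c\ell_0}.
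\]
\end{lemma}
\begin{proof}
The subspaces $\fw(X_i,\ell_0)$ have bounded height, so by (F) they are ideals for large $n$. By Lemma \ref{hull} and \eqref{near}, the event in the statement forces $\Delta(\theta_i(\omega))>\delta\ell_0$ or $\Phi_{X_i,\ell_0}(Q)-\Phi_{X_i,\ell_0}(\omega)>\delta\ell_0$.

Consider the levels $\ell_s=\delta^{-s}\ell_0\le R/C_*$. By \eqref{nondiv}, the points not typical at the last level have $\nu$-measure $O(\exp(c_0R-\alpha\delta^2R/C_*))$. We take $c_0<\alpha\delta^2/C_*$, so that this is $o(1)$.

For any other point of the event, let $s\ge1$ be minimal with $\omega$ being $\ell_s$-typical. Then one of at most $d+1$ potentials, namely $\Phi_0$ or one used at level $\ell_{s-1}$, drops by at least $\delta^2\ell_s-1$ from $Q$ to $\omega$. By Lemma \ref{drop} there is a window $J$ of level $\ell_s$, with $J\cap[k_0,\infty)=[k,k')$, such that
\begin{equation}\label{event}
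\Phi(B_k(\omega))-\Phi(B_{k'}(\omega))\ge\delta^2\ell_s/2d .
\end{equation}
For given $i$ and $s$ there are $O(1)$ pairs $(\Phi,J)$, independent of $\omega$. The set $E$ defined by \eqref{event} is a union of cubes of generation $k'$. By \eqref{nondiv}, it fills a proportion $O(e^{-c_1\ell_s})$ of each cube of generation $k$, for some $c_1>0$.

Let $\gamma>0$ be small. Call an integer $r\ge k_0$ \emph{heavy} for $\omega$ if $Z_{r+1}(\omega)>e^\gamma Z_r(\omega)$. Call $J$ heavy if it contains more than $\gamma|J|$ heavy integers. We always have $Z_{r+1}\ll Z_r$. So $Z_{k'}\le e^{O(\gamma|J|)}Z_k$ when $J$ is not heavy, and
\[
\nu\{\omega\in E:J\text{ is not heavy}\}\le e^{O(\gamma\ell_s)}\int_EZ_k\,d\lambda_Q\ll e^{-c_1\ell_s/2}
\]
for a suitable fixed $\gamma$. The sum over $s$ is $O(e^{-c\ell_0})$.

It remains to treat heavy windows. Put $u(x)=x\log x-x+1\ge0$. We have $\mathcal H_{r+1}-\mathcal H_r=\int Z_r\,u(Z_{r+1}/Z_r)\,d\lambda_Q$, and $x\ll_\gamma u(x)$ for $x>e^\gamma$. So the number $N(\omega)$ of heavy integers satisfies $\int N\,d\nu\ll R$.

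Fix $\omega$, and take the union of all heavy windows, over all $i$ and $s$. A subcover of multiplicity two shows that its length is at most $2N(\omega)/\gamma$. If a window $J_j$ lies in a component $I$ of this union, then $\kappa_j\in I$ and $h(\fn_j)\le|I|$. Apply (S1) to each component: the indices having a heavy window have weight $o(1)N(\omega)/R$. This integrates to $o(1)$.
\end{proof}

\subsubsection{Unipotent invariance}
Fix an ideal $\fn\ne\fl$, with group $\mathbf N$. It is frozen for large $n$. Let $\kappa,\partial,z,X$ be given by (D), and view $\theta$ in a faithful representation of $\bL/\mathbf N$. By (D) and \eqref{gronwall}, for large $K$,
\begin{equation}\label{osc}
\theta(\omega')\theta(\omega)^{-1}=1+O(e^{-K})\quad\text{if }\omega\in Q,\ \omega'\in B_{\lfloor\kappa\rfloor+K}(\omega).
\end{equation}
Take any sequence of $n\to\infty$, of indices $i$ and of points $\omega\in Q$, along which $X\to X_\infty$. By \eqref{osc} and Lemma \ref{analytic}(c), the maps $t\mapsto\theta(\omega+t\partial/z)\theta(\omega)^{-1}$ subconverge to a polynomial $P$. By (D), $P'=X_\infty P$, and $P(0)=1$. So $X_\infty$ is nilpotent modulo $\fn$, and
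\begin{equation}\label{local}
\theta(\omega+t\partial/z)\,\theta(\omega)^{-1}\to\exp(tX_\infty).
\end{equation}
By (B1), convergence in this representation implies convergence in $L^+/N^+$.

Let $X'$ be a vector nearest to $X$ among those nilpotent modulo $\fn$. Then $X'-X\to0$, uniformly in $i$. Fix $t\in\Q$, and a bounded $N^+$-invariant function $\varphi$ on $L/\Gamma$ which is uniformly continuous under left translations. Put
\[
\chi_i(\omega)=\varphi(\exp(tX')\theta_i(\omega)\Gamma)-\varphi(\theta_i(\omega)\Gamma),\qquad k^\pm=\lfloor\kappa_i(\fn)\rfloor\pm K .
\]
Write $\approx$ for equality up to an error which tends to $0$, uniformly in $i$, as $n\to\infty$ and then $K\to\infty$. By \eqref{osc}, $\int\chi_i\,d\nu\approx\int\chi_iZ_{k^+}\,d\lambda_Q$. Cubes of generation $k^-$ are almost invariant under translation by $t\partial/z$, so \eqref{local} gives $\int\chi_iZ_{k^-}\,d\lambda_Q\approx0$. Finally, Pinsker's inequality and (S2) give
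\[
\sum_iq_i\Nm{Z_{k^+}-Z_{k^-}}_{L^1}^2\le2\sum_iq_i(\mathcal H_{k^+}-\mathcal H_{k^-})\le o(K/R)\,c_0R\to0 .
\]
Therefore
\begin{equation}\label{inv}
\sum_iq_i\Bigl|\int\chi_i\,d\nu\Bigr|\to0 .
\end{equation}

\subsubsection{Conclusion}
Pick $\omega_0\in Q$. The parameter $\xi_i=(b_i\omega_0,(X_i(\fn))_{\fn\ne\fl})$ lies in a compact metrisable space; each coordinate is defined for large $n$. Draw $i$ according to $q$ and $\omega$ according to $\nu$. By Lemma \ref{avoid}, the laws of $(\xi_i,\theta_i(\omega)\Gamma)$ are tight. Take a limit, and let $\eta$ be its conditional measure over a parameter $\xi=(b,(X(\fn)))$. It is a probability on $L^{++}/\Gamma$. For almost every $\xi$, and each of the countably many $\fn\neq\fl$, we have the following.
\begin{enumerate}
\item[(i)] $X(\fn)$ is nilpotent and non zero modulo $\fn$. If $\eta$ is $N^+$-invariant, it is invariant under $\exp(tX(\fn))\in L^+/N^+$ for all $t$.
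\item[(ii)] For $\eta$-almost every $g\Gamma$, the relation $X(\fn)\in gW$ implies $X(\fn)\in W^\circ$.
\end{enumerate}
Indeed (i) follows from \eqref{inv} and (B2). For (ii), Lemma \ref{avoid} shows that almost every pair $(X(\fn),g\Gamma)$ lies in $\mathcal C_\ell$ for arbitrarily large $\ell$.

Let $\fn$ be maximal among the ideals for which $\eta$ is $N^+$-invariant, and suppose $\fn\ne\fl$. By (i), $\eta$ is invariant under the group generated by $N^+$ and a unipotent lift of $\exp(tX(\fn))$. By (B4), the ergodic component through almost every $g\Gamma$ is the homogeneous measure on some $gP'\Gamma$. Here $P'$ has finite index in $\mathbf P(\Q_S)$, for a $\Q$-group $\mathbf P$ with $\fn\subset\mathfrak p$ and $X(\fn)\in g\mathfrak p$.

By (ii), $\mathfrak p$ contains the smallest ideal $\fn'\supset\fn$ with $X(\fn)\in\fn'_v$. So $P'$ contains the normal subgroup $N'^+$. Thus $\eta$ is $N'^+$-invariant, against the maximality of $\fn$.

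Hence $\eta$ is $L^+$-invariant, and $\eta=\muL$ by (B2). Integrating \eqref{dev} against $\nu$ and passing to the limit gives $0\ge\eps$. This contradiction proves (2).

For (3), fix $r>1$ and put $N_k=\lfloor r^k\rfloor$. For the uniform vector on $\{1,\dots,N_k\}$, the bound \eqref{LD} is $O(k^{-2})$. By the Borel--Cantelli lemma, \eqref{ae} holds almost everywhere along $N_k$. Let $r\to1$, and let $f$ run through a countable dense set.\qed

\subsection{Postponed statements}
\subsubsection{The focusing criterion}\label{focus}
For reductive $H$, the corresponding step of \cite{RZ} rests on a theorem of Richard and Shah \cite{RS}. We argue directly, one place at a time.

Let $\mathbf F$ be the group fixing all bounded vectors of all representations. Bounded vectors form $H$-submodules, so $H$ normalises $\mathbf F$. By noetherianity, $\mathbf F$ is the stabiliser of the inclusion $\iota\in\mathrm{Hom}(E^b,E)$ of the bounded vectors in one representation $E$. The sequence $g_i\iota$ is bounded.

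The Zariski boundary $Z$ of $\G\iota$ is stable under composition on the right by $H$. Suppose that a subsequence of $g_i\iota$ tends to $z\in Z$. By \cite[Lemma 1.1]{Ke}, $Z$ is the zero set of an equivariant polynomial map $P$ to a representation. Then $P(\iota)\ne0$, while
\[
g_i\omega P(\iota)=P(g_i\iota\circ\omega)\to P(z\circ\omega)=0
\]
uniformly on $\Omega$. This contradicts \eqref{AnS}. The $G_v$-orbits in $(\G\iota)(\Q_v)$ are open and closed, so $g_i=b_if_i$ with $b_i$ bounded and $f_i\in\mathbf F(\Q_v)$. In particular every $\mathbf F$-fixed vector is bounded.

Let $\mathbf M$ be the Zariski closure of $\mathbf F(\Q_v)^+$. The group $\mathbf F/\mathbf M$ has no non trivial rational unipotent element. So its maximal split torus $\mathbf A$ is central in the identity component and cocompact. By rigidity of tori, $H$ centralises $\mathbf A$. Write the image of $f_i$ as a bounded element times $a_i\in\mathbf A(\Q_v)$.

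Let $E$ be any representation. If $x\in E^{\mathbf M}$ has weight $\chi$, then $\Nm x_i\asymp|\chi(a_i)|\Nm x$, so $|\chi(a_i)|\gg1$. As $\mathbf F$ is the stabiliser of a vector, every $\mathbf F$-module embeds in a $\G$-module \cite{BHM}. Applying this to the dual of $E^{\mathbf M}$ gives $|\chi(a_i)|\asymp1$. So all $\mathbf M$-fixed vectors are bounded.

Having no characters, $\mathbf M$ is the stabiliser of a vector, whence $\mathbf F=\mathbf M$. Finally $\mathbf M(\Q_v)^+$ has finite index in $\mathbf M(\Q_v)$ \cite[\S6]{BT73}. This proves (1).

\subsubsection{Existence of clocks and limit measures}
Among the subsequences of a given one, choose one which maximises, at each place, the space of bounded vectors of $\bigwedge^\bullet\fg$. By \eqref{AnS}, $\Nm x_i\ll|x|_i+\Nm x$. So $|x|_i\to\infty$ for each unbounded $x$. Thus each of $d_i(W)$ and $s_i(W)$ vanishes identically or tends to infinity.

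For a given $i$, \eqref{AnS} leaves only finitely many $W$ in \eqref{clock}. Choosing the terms inductively, we obtain a subsequence with the clock $\tau_i=i$.

Now let $g_i\mu_\Omega$ converge along such a subsequence. Apply \eqref{LD} to $q$ uniform on the first $N$ terms of a set of indices along which $b_i\to g_\infty$. Integrating over $\omega$ and letting $N\to\infty$ gives (4).

\subsubsection{Proof of Proposition \ref{prep}}\label{prepproof}
We choose constants $C_1,C_2,C_3$, each large in terms of the preceding ones, and put $k_0=\lceil C_2R\rceil$. Note that $\sup_U\Nm{\theta_ix}\asymp\Nm x_i$. Discard the indices with $\tau_i\le C_3R$; their weight is $O(R/T)$.

\smallskip\noindent\emph{Choice of $Q$.} There are $e^{O(R)}$ subspaces with $h(W)\le R+1$. By Lemma \ref{analytic}(a), for each $i$, outside a set of $\omega$ of measure $e^{-R}$,
\begin{equation}\label{generic}
\Nm{D_\partial\wedge\theta p_W}(\omega)\ge e^{-C_1R}\sup_U\Nm{D_\partial\wedge\theta p_W}\quad\text{for all these $W$ and all $\partial$.}
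\end{equation}
So, outside a set of measure $Re^{-R}$, this holds for indices of weight at least $1-1/R$. Remove that set from $\mathcal D$. Choose a cube $Q$ of generation $k_0$ in which $\mathcal D$ has density at least $e^{-c_0R}$, and a point $\omega_0\in\mathcal D\cap Q$. Discard the indices for which \eqref{generic} fails at $\omega_0$.

\smallskip\noindent\emph{A counting principle.} Let $N_i$ be $d_i$ or $s_i$, let $\ell\ge1$, and let $I$ be an interval of length at most $\ell$. We claim that
\begin{equation}\label{count}
q\bigl\{i:\ \exists W,\ h(W)\le\ell,\ \Nm{p_W}_i\le e^{C_3R},\ \log N_i(W)\in I\bigr\}\ll\ell/T .
\end{equation}
Take such indices $i_1,\dots,i_r$ with $\tau_{i_{k+1}}\ge\tau_{i_k}+C\ell$, and witnesses $W_k$. By \eqref{clock}, $N_{i_k}(W_{k'})\le e^{\max I-C\ell}$ for $k'>k$. Suppose $p_{W_k}$ is a combination of the later vectors. By Cramer's rule the coefficients can be taken of size $e^{O(\ell)}$ at each place. As $N_{i_k}$ is a maximum of local seminorms, we get $N_{i_k}(W_k)<e^{\min I}$ if $C$ is large, which is absurd.

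So $r\le\dim V$. The relevant $\tau_i$ therefore lie in $O(1)$ intervals of length $O(\ell)$, which is \eqref{count}. For a uniform clock, the same proof applies to $N_i=s_i(\cdot,\omega_0)$ when $\min I$ exceeds a large multiple of $\ell$, since the term $C\Nm{p_W}$ in \eqref{uniform} is then negligible.

\smallskip\noindent\emph{Proof of {\rm(F)}.} Let $W$ be frozen. At each place, \eqref{AnS} and Lemma \ref{analytic}(a) give
\[
1\le\Nm{p_W}_v\ll\sup_U\Nm{\theta p_W}_v\le e^{O(k_0)}\sup_Q\Nm{\theta p_W}_v .
\]
So $\Nm{p_W}_i\le e^{C_3R}$ and $h(W)\le C_3R$. Apply \eqref{count} to $d_i$ and $I=[-C_3R,C_3R]$. After discarding a weight $O(R/T)$, every frozen $W$ has $d_i(W)<e^{-C_3R}$. Thus $p_W=y+x$, with $y$ fixed by $M$ and $\Nm x\ll\Nm x_i\le e^{-C_3R}$. It follows that
\begin{equation}\label{frozen}
\sup_U\Nm{\theta p_W-p_W}\ll e^{-C_3R},\qquad\Nm{mp_W-p_W}\ll_me^{-C_3R}\quad(m\in M).
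\end{equation}
This gives (F), because a rational vector fixed by $M$ is fixed by $\bL$.

\smallskip\noindent\emph{Proof of {\rm(D)}.} Put $e^\kappa=\max_\partial\dist(D_\partial(\omega_0),\theta(\omega_0)W)$. Choose $\partial$ realising the maximum, and let $zX$ be a shortest vector of $D_\partial(\omega_0)+\theta(\omega_0)W$. By \eqref{generic} and Lemma \ref{analytic}(b), the relative variation of each $D_\partial\wedge\theta p_W$ on $Q$ is $O(e^{C_1R-k_0})$. With \eqref{frozen}, this gives (D).

\smallskip\noindent\emph{Speeds modulo ideals.} Let $\fn\ne\fl$ be an ideal. We claim that $s_i(\fn)\ne0$. Otherwise all $Y\wedge p_\fn$ are fixed by $M$, and by \eqref{deriv} each $\theta_i$ is constant on $U$ modulo $\mathbf N$. Embed a faithful representation $E$ of $\bL/\mathbf N$ in one of $\G$, taking here for $\bL$ the original subgroup of $\G$. By \eqref{AnS}, $\theta_i^{-1}$ is bounded on $E$. Its determinant is $1$, so $\theta_i$ is bounded too. Then $M$, and hence $\bL$, acts trivially on $E$, which is absurd.

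Since $p_\fn$ is bounded, \eqref{clock} now gives $s_i(\fn)\gg_\fn e^{\tau_i}$.

\smallskip\noindent\emph{Proof of {\rm(S1)} and {\rm(S2)}.} For frozen $W$ put $e^{\hat\kappa}=\max_\partial\sup_U\dist(D_\partial,\theta W)$. By \eqref{deriv},
\[
D_\partial\wedge\theta p_W=\theta(Y_\partial\wedge p_W)+O(\Nm{p_W}).
\]
Hence each of the relations
\begin{equation}\label{compare}
\hat\kappa=\log s_i(W)+O(1+h(W)),\qquad\kappa=\log s_i(W,\omega_0)+O(1+h(W))
\end{equation}
holds as soon as one of its two main terms exceeds $k_0/4$. By \eqref{generic}, $\hat\kappa-C_1R-O(1)\le\kappa\le\hat\kappa$. In particular $\kappa_i(\fn)\ge2k_0$ for large $n$.

Frozen subspaces have $h(W)\le R+1$, so by subdividing we may assume $|I|\le3R$. For any clock, $\kappa=\log s_i(W)+O(R)$, and \eqref{count} bounds the weights in (S1) and (S2) by $O(R/T)$. When $\beta=1/2$, this is $o(1)/R$.

For a uniform clock, we use \eqref{count} with $\ell\asymp|I|$ and the second relation of \eqref{compare}. This gives $O(|I|/T)$, which is $o(1)|I|/R$ when $\beta=1$. For semisimple $M$, the same bound follows from the first relation and the next lemma.\qed

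\begin{lemma}
Let $M$ be semisimple. Then $\kappa=\hat\kappa+O_\fn(1)$ for an ideal $\fn$. Moreover $\kappa=\hat\kappa+O(1+h(W))$ for every saturated frozen $W$ with $\kappa\ge k_0/2$.
\end{lemma}
\begin{proof}
The group $H$ preserves each simple factor $\fm_r$ of $\fm$. We have
\[
D_\partial=\Ad(\omega^{-1})(\Ad(m_i)-1)\Ad(\omega)Y_\partial .
\]
So the largest norm $\sigma_r$ of the $\fm_r$-components of the $D_\partial$ is independent of $\omega$, up to bounded factors. An ideal meets $\fm$ in a sum of simple factors. This proves the first assertion.

For the second, put $E=V^W$. By \eqref{frozen} and Lemma \ref{cramer} with $g=e$, the spaces $\theta(\omega)E$, and $mE$ for fixed $m\in M$, are at distance $o(1)$ from $E$. Arguing along a subsequence, we may assume that $E$ converges at each place to an $M$-submodule $E_0$. Let $\pi$ be an $M$-equivariant projection onto $E_0$. It maps $\theta(\omega)E$ almost isometrically onto $E_0$.

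Let $\sigma$ be the largest $\sigma_r$ among the factors acting non trivially on $E_0$, or $0$ if there is none. Then $\max_\partial\Nm{D_\partial|_{E_0}}\asymp\sigma$. We claim that, on $U$,
\[
\sigma\ll\max_\partial\Nm{D_\partial|_{\theta E}}\ll1+\sigma .
\]
The lower bound follows by applying $\pi$. For the upper bound, let $x\in E_v$. By \eqref{gronwall}, $\Nm{\theta x}\asymp\Nm{\pi\theta x}$ varies by a bounded factor on cubes of size $c/(1+\sigma)$, and Lemma \ref{analytic}(b) concludes.

At points where $\Delta(\theta)=O(1)$, Lemma \ref{cramer} gives $\dist(D_\partial,\theta W)=e^{O(1+h(W))}\Nm{D_\partial|_{\theta E}}$. By \eqref{nondiv} and Lemma \ref{analytic}(a), there is such a point in $Q$, and one in $U$ at which the largest distance is comparable to $e^{\hat\kappa}$. So $\kappa\ge\log\sigma-O(1+h(W))$ and $\hat\kappa\le\log(1+\sigma)+O(1+h(W))$. Since $\hat\kappa\ge k_0/2$, we have $\sigma\ge1$, and the lemma follows.
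\end{proof}

\subsection{Proofs of the complements}
\begin{proof}[Proof of Theorems \ref{unstable} and \ref{intro2}]
Take $M=G^+$, which is cocompact in $G$. If the bound fails, then for each $n$ some deviation has measure larger than $n(e^{-T/n}+\rho^{-a})$. Put $R=c_0^{-1}\min(T/n,a\log\rho)$ and $k_0=\lceil20R\rceil$. Again $R\to\infty$ and $R=o(T)$, and we choose $\mathcal D$ and $Q$ as before.

A frozen $W$ has $\sup_Uh(\theta,W)=O(R)$. For small $a$ this forces $W\in\{0,\fg\}$, which gives (F). Discard the indices with $\tau_i\le3k_0$. By \eqref{deriv}, $\max_\partial\Nm{D_\partial}\asymp e^{\tau_i}$ on all of $U$. This gives (D), with $\kappa_i(0)=\tau_i+O(1)$, and then (S1) and (S2). So \S\ref{mainpart} applies unchanged.

For Theorem \ref{intro2}, take $A=2/a$ and $q$ uniform on $(\sqrt N,N]$, and use the Borel--Cantelli lemma as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maximal}]
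Conjugating $H$, we may take $x=\Gamma$. Choose a Cartan involution preserving $\fh$, and compatible Euclidean norms. By \cite{Mo}, every $g$ is $ke^Xh$, with $k$ orthogonal, $X$ symmetric and orthogonal to $\fh$, and $h\in H$.

Let $p$ be a unit vector fixed by $H$ but not by $G$. The form $Y\mapsto\langle Yp,p\rangle$ on $\fg$ is $H$-invariant, hence zero. By maximality, $Xp\ne0$ for $X\ne0$. So $p$ has a component of positive $X$-weight. Uniformly for $p$ in a compact set, it follows that $\Nm{gp}\gg e^{c\Nm X}\gg\Nm{gp_\fh}^{c'}$.

Let $y$ be a unit vector in a non trivial irreducible representation $E$ of $G$. The algebra spanned by $\Omega$ in $\mathrm{End}(E)$ is semisimple. Applying to $y$ one of a fixed complete set of its primitive idempotents, we find an irreducible $H$-submodule $E'$ with $\Nm{g|_{E'}}\ll\sup_\Omega\Nm{g\omega y}$. If $E'\ne E$, apply the previous bound to its Pl\"ucker vector. If $E'=E$, use $\Nm{g|_E}\gg\Nm{\Ad g}^c$. In both cases $\sup_\Omega\Nm{g\omega y}\gg\Nm{gp_\fh}^{c''}$.

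As $\fg$ is simple, the $p_W$ with $W\ne0,\fg$ stay away from the $G$-fixed vectors. So condition (1) of Theorem \ref{intro2} holds for every $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
This is the phenomenon behind the Erd\H os--R\'enyi law \cite{ER}. By Khintchine's theorem, for almost every $\omega$ the lattice $\omega\Z^2$ contains vectors $(x,y)$ with $y\to\infty$ and $|x|\ll1/(y\log y)$. Their images under $g_i$ have norm $O((\log y)^{-1/3})$ whenever
\[
\tfrac13\log\log y\le t_i-\log y\le\tfrac23\log\log y .
\]
These indices form an interval $[N,N']$ with $\log\log N\sim\log\log y$. Hence $N'/N\to e^{1/3A}$. So a proportion $1-e^{-1/3A}+o(1)$ of the first $N'$ points leaves every compact set.
\end{proof}

\appendix
\section{Good functions and heights}

\begin{lemma}\label{analytic}
Let $\mathcal E$ be a finite dimensional space of vector valued maps on $U_v$, given by power series converging on a larger polydisc. The following hold uniformly for $\varphi\in\mathcal E$ and cubes $B$ of any generation $k$.
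\begin{itemize}
\item[(a)] $\lambda\{\omega\in B:\Nm{\varphi(\omega)}<t\sup_B\Nm\varphi\}\le Ct^\alpha\lambda(B)$.
\item[(b)] $\sup_{\omega,\omega'\in B}\Nm{\varphi(\omega)-\varphi(\omega')}\asymp e^{-k}\sup_B\Nm{\nabla\varphi}$.
\item[(c)] If $\varphi_n\ne0$ and $|z_n|\to\infty$, suitable multiples of $t\mapsto\varphi_n(\omega_n+t/z_n)$ subconverge, with their derivatives, to a non zero polynomial map.
\end{itemize}
\end{lemma}
\begin{proof}
Item (a) is the $(C,\alpha)$-good property of \cite[Prop.~3.4]{KM} and \cite[Thm.~4.3]{KT}. By compactness there is $r$ such that, at every point, the $r$-jet map is uniformly injective on $\mathcal E$. After rescaling by $e^{-k}$, the Taylor polynomial of degree $r$ has norm $\gg e^{-rk}\Nm\varphi$. The remainder and its derivatives are $O(e^{-(r+1)k}\Nm\varphi)$ on bounded sets. This gives (c). Applied to $\varphi-\varphi(\omega)$, it reduces (b) for large $k$ to polynomials of degree at most $r$. For those, and for bounded $k$, use equivalence of norms.
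\end{proof}

By (b), if $\Nm{\nabla\varphi}\le\sigma\Nm\varphi$ on $B$ and $\sigma e^{-k}$ is small enough, then
\begin{equation}\label{gronwall}
\Nm{\varphi(\omega')-\varphi(\omega)}\ll\sigma e^{-k}\Nm{\varphi(\omega)}\qquad(\omega,\omega'\in B).
\end{equation}

The next lemma is a form of the non-divergence theorem of Kleinbock and Margulis \cite{KM,KT}. For related forms allowing unstable lattices, see \cite{LMMS,Sa}.

\begin{lemma}\label{KM}
The estimate \eqref{nondiv} holds.
\end{lemma}
\begin{proof}
Write $F(\omega,W)$ for $F(\theta(\omega),W)$. The functions $e^{F(\cdot,W)}$ satisfy (a) uniformly, being products of maxima of boundedly many such functions. We prove the following by induction on $\dim W_1/W_0$. If $\sup_BF(\cdot,W)\ge r$ for all $W$ between $W_0$ and $W_1$, then the points where some such $W$ has $F(\omega,W)<r-t$ fill a proportion $O(e^{-\alpha t})$ of $B$.

By (a), we may discard the points where $F(\omega,W_0)$ or $F(\omega,W_1)$ is below $r-t/4$. This settles the case $\dim W_1/W_0\le1$. Each remaining bad point lies in a maximal cube $B'\subsetneq B$ on which $\sup_{B'}F(\cdot,W')<r$ for some strictly intermediate $W'$. These cubes are disjoint.

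By maximality and (a), all $W$ between $W_0$ and $W_1$ satisfy $\sup_{B'}F(\cdot,W)\ge r-t/4-O(1)$. If $\omega\in B'$ and $F(\omega,W)<r-t$, then by \eqref{submod} one of $F(\omega,W\cap W')$ and $F(\omega,W+W')$ is below $r-t/2+O(1)$. Apply the induction hypothesis on $B'$ to $(W_0,W')$ and $(W',W_1)$, with $t/4-O(1)$ in place of $t$.
\end{proof}

\begin{lemma}\label{cramer}
Let $g\in L$ and $D\ge1$, with $\Delta(g)$, $h(g,W)$ and $h(g,W')$ at most $D$. Let $\fs$ be the annihilator of $p_W$. Then $h(g,\fs)$ and $h(g,\overline{W+W'})$ are at most $CD$. For $Y\in\fl_v$ and $x\in V_v$,
\begin{gather*}
\dist(Y,g\fs)\le e^{CD}\frac{\Nm{Ygp_W}}{\Nm{gp_W}},\qquad
\dist(Y,g\overline W)\le e^{CD}\Nm{Y|_{gV^W}},\\
\dist(x,gV^W)\le e^{CD}\max_{Y'\in gW,\ \Nm{Y'}\le1}\Nm{Y'x}.
\end{gather*}
\end{lemma}
\begin{proof}
By Minkowski's second theorem, $\fl(\Z_S)$ has a basis whose image under $g$ differs from the standard basis by a matrix $b$ with $\Nm{b^{\pm1}}\le e^{O(D)}$ at each place. In this basis the structure constants are rational numbers of height $e^{O(D)}$, and $W$ and $W'$ have integral bases of that size. Each space in the statement is then the kernel of a rational matrix of bounded dimensions and height $e^{O(D)}$. Its non zero minors have absolute value between $e^{-O(D)}$ and $e^{O(D)}$ at each place. Cramer's rule gives all the bounds.
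\end{proof}

\section{Facts from Ratner theory}\label{ratner}
Let $\bL$ be simply connected and of Ratner class. It is the semidirect product of its unipotent radical by a product of $\Q$-simple groups, each isotropic at some place of $S$. Each ideal is the Lie algebra of a normal subgroup $\mathbf N$ of the same kind. We use the following standard facts; see \cite{PR} for the structure and reduction theory.
\begin{itemize}
\item[(B1)] By the Kneser--Tits property, $L^+$ is the product of the radical and of the isotropic local factors. So $L^+/N^+\to(\bL/\mathbf N)(\Q_S)$ is a closed embedding.
\item[(B2)] As $N^+$ is normal, the $N^+$-ergodic probabilities on $L/\Gamma$ are the $g\mu_{N^{++}}$. So an $N^+$-invariant probability is determined by its values on the functions $g\Gamma\mapsto g\mu_{N^{++}}(\psi)$, for $\psi$ in a countable dense subset of $C_c(L/\Gamma)$. These functions are bounded, $N^+$-invariant and uniformly continuous.
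\item[(B3)] The function $\Delta$ is proper on $L/\Gamma$. This follows from Mahler's criterion, since $\Ad\bL$ has no characters and $\Gamma$ meets the centre cocompactly.
\item[(B4)] (\cite{Ra}, \cite{MT}, \cite[Thm.~2]{To}.) Let a group $J$ be generated by one-parameter unipotent subgroups of $L$. Every $J$-invariant ergodic probability on $L/\Gamma$ is the homogeneous measure on a closed set $gP'\Gamma/\Gamma$. Here $P'\supset g^{-1}Jg$ has finite index in $\mathbf P(\Q_S)$, for a $\Q$-subgroup $\mathbf P$ of Ratner class.
\end{itemize}

\end{document}
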